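# Large commutative subalgebras of $\mathcal U(\mathfrak q)$ without the Feigin–Frenkel centre

Claude

*Autonomous unpublished manuscript*

## Introduction

Fix a field $\mathbb K$ of characteristic zero and a finite-dimensional Lie algebra $\mathfrak q$ over it. The transcendence degree of a commutative subalgebra of $\mathcal U(\mathfrak q)$ is at most
$$\boldsymbol b(\mathfrak q)=(\dim\mathfrak q+\operatorname{ind}\mathfrak q)/2 .$$
Yakimova [Y, Theorem 1] proved that this bound is always attained. Her proof, the only one known to us, reduces the problem to reductive Lie algebras. There it invokes Rybnikov's quantisation [R] of the Mishchenko–Fomenko subalgebras [MF], which rests on the Feigin–Frenkel theorem about the centre at the critical level [FF]. This suggests a question:

> (Q) *can the bound be attained by elementary means?*

We show that it can, for every $\mathfrak q$ and every $\mathbb K$; see Theorem 1.

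For classical Lie algebras, there are constructions avoiding the critical level [NO, T]. Ours covers the exceptional types as well. Let $\mathfrak g$ be semisimple. We take locally defined invariant functions on $\mathfrak g$ that are annihilated by the ideal of the cone $\{a\mid(\operatorname{ad}a)^3=0\}$, acting by differentiation. The symmetrisations of their Taylor coefficients commute for a parity reason, and a comparison of poles shows that there are enough of them. Apart from textbook material, we quote only the Serre presentation for $\widehat{\mathfrak{sl}}_2$ and Harish-Chandra's formula for radial parts. We neither need nor obtain a lift of the entire Mishchenko–Fomenko subalgebra.

Reduction along Abelian and Heisenberg ideals is due to Sadetov [S] in the Poisson setting, see also [B, VY], and to [Y] for enveloping algebras. We use the same smaller Lie algebras as these papers, but run the induction for the quotients $\mathcal U(\mathfrak q)/(z-1)$ with $z$ central. Then no ring of invariants has to be determined and no central element has to be specialised. Gelfand–Kirillov dimension, the structure of the nilradical, and the distinction between algebraic and non-algebraic Lie algebras are not needed either.

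Throughout, $\mathfrak g$ is semisimple, and $\operatorname{symm}$ is the symmetrisation map from a symmetric algebra to the corresponding enveloping algebra.

## 1. Basic facts on Lie algebras with a central element

For $\gamma\in\mathfrak q^*$, put $\hat\gamma(\xi,\eta)=\gamma([\xi,\eta])$. All maximal isotropic subspaces of $\hat\gamma$ have dimension $(\dim\mathfrak q+\dim\ker\hat\gamma)/2$. By the definition of the index, $\boldsymbol b(\mathfrak q)$ is the minimum of this number over $\gamma$. It is attained on a dense open cone in $\mathfrak q^*$ and is unchanged by field extensions.

A *family* is a set of pairwise commuting, algebraically independent elements. A *pair* $(\mathfrak q,z)$ is a finite-dimensional Lie algebra with a non-zero central element. Set
$$\mathcal U_z(\mathfrak q)=\mathcal U(\mathfrak q)/(z-1).$$
By the PBW theorem, $\operatorname{gr}\mathcal U_z(\mathfrak q)=\mathcal S(\mathfrak q/\mathbb Kz)$. Hence $\mathcal U_z(\mathfrak q)$ is a Noetherian domain and has a skew field of fractions. Call the pair *good* if $\mathcal U_z(\mathfrak q)$ contains a family of size $\boldsymbol b(\mathfrak q)-1$.

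### 1.1. Abelian ideals

**Lemma 1.** *Let $\mathfrak h$ be an Abelian ideal of $\mathfrak q$ with a basis $z,v_1,\dots,v_m$, and set $\mathbb F=\mathbb K(v_1,\dots,v_m)$. There is a pair $(\hat{\mathfrak q},z)$ over $\mathbb F$ with $\dim_{\mathbb F}\hat{\mathfrak q}\leqslant\dim\mathfrak q-m$ such that if $(\hat{\mathfrak q},z)$ is good, then so is $(\mathfrak q,z)$.*

*Proof.* Regard $\mathbb F$ as a subfield of the skew field of fractions $D$ of $\mathcal U_z(\mathfrak q)$. Define $\iota\colon\mathfrak q_{\mathbb F}=\mathbb F\otimes_{\mathbb K}\mathfrak q\to D$ by $c\otimes\xi\mapsto c\xi$. Its restriction to $\mathfrak h_{\mathbb F}$ is a linear form $\alpha\colon\mathfrak h_{\mathbb F}\to\mathbb F$ with $\alpha(z)=1$. The stabiliser
$$\mathfrak p=\{\xi\in\mathfrak q_{\mathbb F}\mid\alpha([\xi,\mathfrak h_{\mathbb F}])=0\}$$
contains $\mathfrak h_{\mathbb F}$ and has $\ker\alpha$ as an $m$-dimensional ideal. Set $\hat{\mathfrak q}=\mathfrak p/\ker\alpha$.

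For $\xi\in\mathfrak p$ and $v\in\mathfrak h$, we have $[\iota(\xi),v]=\alpha([\xi,v])=0$. Thus $\iota(\mathfrak p)$ commutes with $\mathbb F$. For elements $\xi=\sum c_i\otimes\xi_i$ and $\eta=\sum c'_j\otimes\eta_j$ of $\mathfrak p$, this gives
$$\iota(\xi)\iota(\eta)=\sum_j c'_j\,\iota(\xi)\,\eta_j=\sum_{i,j}c_ic'_j\,\xi_i\eta_j, \tag{1.1}$$
and similarly for longer products. Hence $\iota$ respects brackets on $\mathfrak p$ and induces an $\mathbb F$-linear ring homomorphism $\mathcal U_z(\hat{\mathfrak q})\to D$ with image in $\mathbb F\cdot\mathcal U_z(\mathfrak q)$.

By PBW, the ordered monomials in a basis of a complement to $\mathfrak h$ form a left $\mathbb F$-basis of $\mathbb F\cdot\mathcal U_z(\mathfrak q)$. Filter this space by their length. By (1.1), the associated graded map of our homomorphism is the inclusion $\mathcal S(\mathfrak p/\mathfrak h_{\mathbb F})\subset\mathcal S(\mathfrak q_{\mathbb F}/\mathfrak h_{\mathbb F})$. So the homomorphism is injective.

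Choose $\beta\in\hat{\mathfrak q}^*$ realising $\boldsymbol b(\hat{\mathfrak q})$ with $\beta(z)=1$. Pull it back to $\mathfrak p$ and extend it to $\gamma\in\mathfrak q_{\mathbb F}^*$. Then $\gamma|_{\mathfrak h_{\mathbb F}}=\alpha$, so $\mathfrak p$ is the $\hat\gamma$-orthogonal of $\mathfrak h_{\mathbb F}$. A maximal isotropic subspace containing $\mathfrak h_{\mathbb F}$ therefore lies in $\mathfrak p$, and its image in $\hat{\mathfrak q}$ is $\hat\beta$-isotropic. Thus $\boldsymbol b(\hat{\mathfrak q})\geqslant\boldsymbol b(\mathfrak q)-m$.

If $(\hat{\mathfrak q},z)$ is good, take a family over $\mathbb F$ of size $\boldsymbol b(\mathfrak q)-m-1$ in $\mathcal U_z(\hat{\mathfrak q})$. After clearing denominators, it lies in $\mathcal U_z(\mathfrak q)$. Adjoining $v_1,\dots,v_m$ gives the required family over $\mathbb K$. $\square$

### 1.2. Heisenberg ideals

**Lemma 2.** *Let $\mathfrak h=\mathfrak v\oplus\mathbb Kz$ be an ideal of $\mathfrak q$ such that $[v,v']=\omega(v,v')z$ for a symplectic form $\omega$ on $\mathfrak v$. Set $\mathfrak l=\{\xi\in\mathfrak q\mid[\xi,\mathfrak v]\subset\mathfrak v\}$. Then $\mathfrak q=\mathfrak l\oplus\mathfrak v$ as a vector space, and if $(\mathfrak l,z)$ is good, then so is $(\mathfrak q,z)$.*

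*Proof.* For $\xi\in\mathfrak q$, the $z$-component of $\operatorname{ad}\xi|_{\mathfrak v}$ equals $\omega(v,\cdot)$ for a unique $v\in\mathfrak v$. This gives the decomposition.

In the Weyl algebra $W=\mathcal U_z(\mathfrak h)$, the space $\operatorname{symm}(\mathcal S^2\mathfrak v)$ is a Lie algebra, identified with $\mathfrak{sp}(\mathfrak v)$ by its action on $\mathfrak v$. Since $\mathfrak l$ preserves $\omega$, we obtain a Lie homomorphism $\rho\colon\mathfrak l\to W$ such that $\rho(z)=0$ and each $\sigma(\xi)=\xi-\rho(\xi)$ commutes with $W$. Consequently $[\xi,\eta]=[\sigma(\xi),\sigma(\eta)]+\rho([\xi,\eta])$, so $\sigma$ is a Lie homomorphism too.

The resulting homomorphism $W\otimes\mathcal U_z(\mathfrak l)\to\mathcal U_z(\mathfrak q)$ is bijective. Indeed, the ordered monomials in a basis of a complement to $\mathbb Kz$ in $\mathfrak l$ form a left $W$-basis of $\mathcal U_z(\mathfrak q)$. Applying $\sigma$ to each factor changes a monomial by a $W$-combination of shorter ones.

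Let $\dim\mathfrak v=2m$. Choose $\beta\in\mathfrak l^*$ realising $\boldsymbol b(\mathfrak l)$ with $\beta(z)=1$, and extend it by zero on $\mathfrak v$. The corresponding form on $\mathfrak q$ is the orthogonal sum of $\hat\beta$ and $\omega$, whence $\boldsymbol b(\mathfrak q)\leqslant\boldsymbol b(\mathfrak l)+m$. It remains to adjoin a basis of a Lagrangian subspace of $\mathfrak v$ to the image of a family of size $\boldsymbol b(\mathfrak l)-1$ in $\mathcal U_z(\mathfrak l)$. $\square$

## 2. On semisimple Lie algebras

Until Proposition 9, the ground field is $\mathbb C$. Let $G$ be the adjoint group of $\mathfrak g$. The Killing form $(\ ,\ )$ identifies $\mathcal S(\mathfrak g)$ with $\mathbb C[\mathfrak g]$. For a polynomial $p$, let $p(\partial)$ be the constant coefficient operator in $x$ with $p(\partial)e^{(a,x)}=p(a)e^{(a,x)}$. Let $I\subset\mathbb C[\mathfrak g]$ be the ideal of polynomials vanishing on the cone
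$$X=\{a\in\mathfrak g\mid(\operatorname{ad}a)^3=0\}.$$

**Definition 3.** A formal power series $F$ centred at $\mu\in\mathfrak g$ is *admissible* if

* it is invariant, that is, $d_xF([\xi,x])=0$ for all $\xi\in\mathfrak g$;
* $p(\partial)F=0$ for all $p\in I$.

Its *coefficients* $F_k\in\mathcal S^k(\mathfrak g)$ are defined by $F(\mu+x)=\sum_kF_k(x)$.

*Remark.* Using Taylor coefficients of local invariants is a known form of the argument shift method, see [B, Sect. 3]. Admissible series may be thought of as Fourier transforms of nilpotent orbits, which are studied in [HK]. The series $\sum t^k\operatorname{symm}(F_k)$ then resembles an integral of $e^{(\mu,a)}\exp(ta)$ over an orbit. The analogy with the commuting Hecke operators of [EFK] suggested Proposition 5, but plays no part in its proof.

### 2.1. Commutativity

Let $L$ be the Lie algebra with generators $a,b$ and relations $(\operatorname{ad}a)^3b=(\operatorname{ad}b)^3a=0$. These are the defining relations of the positive part of $\widehat{\mathfrak{sl}}_2$ [K, Theorems 7.4 and 9.11]. Explicitly, if $e,h,f$ is the standard basis of $\mathfrak{sl}_2$, then $a\mapsto et$, $b\mapsto ft$ identifies $L$ with the subalgebra of $\mathfrak{sl}_2[t]$ having the basis
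$$c_m=(e+f)t^m\ \ (m\text{ odd}),\qquad y_n=\begin{cases}(e-f)t^n&(n\text{ odd}),\\ ht^n&(n\text{ even}),\end{cases}\qquad m,n\geqslant1 .$$
The $c_m$ span an Abelian subalgebra $\mathfrak c$ containing $a+b$, and $[c_m,y_n]=-2y_{m+n}$.

The next proof is a version of Gelfand's anti-involution trick. For a recent use of that trick on symmetrised elements of low degree, see [Yu].

**Lemma 4.** *In $\mathcal U(L)$, we have $[a^k,b^l]\in[\mathfrak c,\mathcal U(L)]$ for all $k,l$.*

*Proof.* Let $\tau$ be the anti-automorphism of $\mathcal U(L)$ with $\tau(\xi t^n)=(-1)^{n-1}\xi t^n$. It fixes $a$ and $b$, hence negates $[a^k,b^l]$. Symmetrisation is compatible with $\tau$ and with the adjoint action. It therefore suffices to show that each element of $\mathcal S(L)$ negated by $\tau$ lies in $\operatorname{ad}(\mathfrak c)\,\mathcal S(L)$.

Identify the span $Y$ of the $y_n$ with $\mathbb C[s]$ by $y_n\mapsto s^{n-1}$. Then $\mathcal S(L)=\bigoplus_j\mathcal S(\mathfrak c)\otimes\mathcal S^j(Y)$, where $\mathcal S^j(Y)$ is the space of symmetric polynomials in $s_1,\dots,s_j$. Both $\tau$ and $\mathfrak c$ act trivially on $\mathcal S(\mathfrak c)$. On $\mathcal S^j(Y)$, the map $\tau$ changes the signs of all variables, and $c_m$ acts as multiplication by $-2(s_1^m+\dots+s_j^m)$. Since power sums generate the symmetric polynomials, an odd symmetric polynomial lies in the ideal generated by the odd power sums. $\square$

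**Proposition 5.** *If $F$ and $F'$ are admissible series at $\mu$, then $[\operatorname{symm}(F_k),\operatorname{symm}(F'_l)]=0$ for all $k,l$.*

*Proof.* Now let $a,b$ be variables in $\mathfrak g$. For a polynomial map $R(a,b)$ from $\mathfrak g\times\mathfrak g$ to a vector space, set
$$\Phi_x(R)=R(\partial_x,\partial_y)\big(F(x)F'(y)\big)\big|_{y=x},\qquad \Phi=\Phi_\mu .$$
By admissibility, $\Phi(R)=0$ if $R$ vanishes on $X\times X$. Words in $a,b$ are polynomial maps to $\mathcal U(\mathfrak g)$, and Taylor's formula gives
$$\Phi([a^k,b^l])=k!\,l!\,[\operatorname{symm}(F_k),\operatorname{symm}(F'_l)].$$
The relations of $L$ hold on $X\times X$. By Lemma 4, it is enough to prove $\Phi([c,Q])=0$, where $Q$ is a non-commutative polynomial in $a,b$ and $c$ is a Lie polynomial such that $[c,a+b]$ vanishes on $X\times X$.

The derivative of $\Phi_x(R)$ in a direction $\eta$ is $\Phi_x\big((\eta,a+b)R\big)$. If $R$ is an equivariant map to a $\mathfrak g$-module, then so is the series $x\mapsto\Phi_x(R)$, because $F$ and $F'$ are invariant. For such $R$, we obtain
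$$\xi\cdot\Phi(R)=\Phi\big(([\xi,\mu],a+b)\,R\big)\qquad(\xi\in\mathfrak g). \tag{2.1}$$
Take $R=c\otimes Q$, with values in $\mathfrak g\otimes\mathcal U(\mathfrak g)$. Pair the first tensor factor in (2.1) with $\xi$, and sum over $\xi$ in an orthonormal basis of $\mathfrak g$. Since $(\xi,[\xi,c])=0$, the left side becomes $\Phi([c,Q])$. The right side becomes
$$\Phi\big(([c,\mu],a+b)\,Q\big)=-\Phi\big((\mu,[c,a+b])\,Q\big)=0 .\qquad\square$$

### 2.2. Admissible functions and their poles

Let $\mathfrak t=\operatorname{Lie}T$ be a Cartan subalgebra and $\pi$ the product of the positive roots. Choose root vectors with $(e_\alpha,e_{-\alpha})=1$ and put $h_\alpha=[e_\alpha,e_{-\alpha}]$. The map $G/T\times\mathfrak t_{\rm reg}\to\mathfrak g$ is a local isomorphism. Hence a holomorphic germ on $\mathfrak t$ at a regular point extends uniquely to an invariant germ $F$ on $\mathfrak g$. For such $F$, Harish-Chandra's formula [HC, Theorem 1] reads
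$$\pi\cdot(p(\partial)F)|_{\mathfrak t}=(p|_{\mathfrak t})(\partial)\,(\pi F|_{\mathfrak t})\qquad\text{for all }p\in\mathbb C[\mathfrak g]^G. \tag{2.2}$$
Call a holomorphic function on $\mathfrak t_{\rm reg}$ *admissible* if its invariant extension at every point is admissible.

**Lemma 6.** *Let $F$ be an admissible holomorphic germ at a point of $\mathfrak t_{\rm reg}$. Then $F|_{\mathfrak t}=P/\pi$ for a polynomial $P$, and $P/\pi$ is admissible.*

*Proof.* Since $X$ consists of nilpotent elements, $I$ contains all invariants without constant term. Their only common zero in $\mathfrak t$ is $0$, so their restrictions generate an ideal containing all forms of large degree. By (2.2), all derivatives of $\pi F|_{\mathfrak t}$ of large order vanish. Thus it is a polynomial $P$.

Regard $P/\pi$ as a function on the connected manifold $G/T\times\mathfrak t_{\rm reg}$, and lift the operators $p(\partial)$, $p\in I$, to that manifold. They annihilate $P/\pi$ on a non-empty open set, hence everywhere. $\square$

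To produce admissible functions, we use the classical device of integrating over a tube around a vanishing cycle.

**Lemma 7.** *If $e_\alpha\in X$, then there is an admissible function $\varphi_\alpha=P_\alpha/\pi$ such that $\alpha$ does not divide the polynomial $P_\alpha$.*

*Proof.* Put $e=e_\alpha$. The orbit $O=Ge\subset X$ is stable under dilations and has even dimension $2d$. The top power of its Kirillov–Kostant form is a $G$-invariant volume form, homogeneous of degree $d$. Let $\Omega$ be its contraction with the Euler field. For $x\in\mathfrak g$, the form $\Omega/(x,a)^d$, where $a\in O$, descends to the complement of the hyperplane $(x,a)=0$ in $\mathbb P(O)$. There it is holomorphic of top degree, hence closed.

For a compact $(2d-1)$-cycle $Z$ in $\mathbb P(O)$, set
$$F_Z(x)=\int_Z\frac{\Omega}{(x,a)^d}.$$
This function is holomorphic on the open set of those $x$ whose hyperplane misses $Z$, and its germs are admissible. Indeed, for $g\in G$ near $1$, Stokes' theorem gives $F_Z(gx)=F_{g^{-1}Z}(x)=F_Z(x)$. If $p\in I$ is homogeneous of degree $k$, then $p(\partial)(x,a)^{-d}$ is a multiple of $p(a)(x,a)^{-d-k}=0$.

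It remains to choose $Z$. Take $\nu\in\ker\alpha$ lying on no other root hyperplane, and put
$$x_\varepsilon=\nu+e+\varepsilon^2e_{-\alpha}.$$
The function $(x_0,a)$ on $O$ vanishes at $e$, and $e$ is a critical point because $[x_0,e]=0$. The Hessian sends a pair of tangent vectors $v$ and $[\eta,e]$ to $(x_0,[\eta,v])=(\eta,[v,x_0])$. So its kernel is $[\mathfrak g,e]\cap\mathfrak g_{x_0}$, where the centraliser $\mathfrak g_{x_0}$ equals $\ker\alpha\oplus\mathbb Ce$. The space $[\mathfrak g,e]$ is orthogonal to $\ker\alpha$, on which the Killing form is non-degenerate. Hence the kernel is $\mathbb Ce$.

Consequently, the critical point is non-degenerate on the chart $\{a\in O\mid(e_{-\alpha},a)=1\}$ of $\mathbb P(O)$. The holomorphic Morse lemma gives coordinates on this chart, centred at $e$, in which
$$(x_\varepsilon,a)=\varepsilon^2+y_1^2+\dots+y_{2d-1}^2,\qquad \Omega=w(y)\,dy_1\wedge\dots\wedge dy_{2d-1},\quad w(0)\ne0 .$$
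For small $\varepsilon>0$, let $Z_\varepsilon$ be the cycle $y=\varepsilon\zeta u$, where $\zeta$ runs over the circle $|\zeta-i|=\frac12$ and $u$ over the oriented unit sphere in $\mathbb R^{2d-1}$. With $du$ the surface measure, we have
$$J(\varepsilon):=F_{Z_\varepsilon}(x_\varepsilon)=\frac1\varepsilon\oint\!\!\int w(\varepsilon\zeta u)\,\frac{\zeta^{2d-2}}{(1+\zeta^2)^d}\,du\,d\zeta .$$
By the residue theorem, $\oint\zeta^{2d-2}(1+\zeta^2)^{-d}d\zeta$ equals the integral of the same function over $\mathbb R$, which is positive. Thus $J(\varepsilon)$ is analytic for small $\varepsilon>0$ and unbounded as $\varepsilon\to0$.

Inside the $\mathfrak{sl}_2$ of the root $\alpha$, the element $e+\varepsilon^2e_{-\alpha}$ is conjugate to $\varepsilon h$ for a fixed non-zero $h\in\mathbb Ch_\alpha$. Hence $x_\varepsilon=g_\varepsilon(\nu+\varepsilon h)$, with $g_\varepsilon\in G$ continuous in $\varepsilon>0$. Fix a small $\varepsilon_0$. Applying Lemma 6 to the germ of $F_{Z_{\varepsilon_0}}\circ g_{\varepsilon_0}$ at $\nu+\varepsilon_0h\in\mathfrak t_{\rm reg}$, we obtain an admissible function $\varphi_\alpha=P_\alpha/\pi$. For $\varepsilon$ near $\varepsilon_0$, invariance and Stokes' theorem give
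$$\varphi_\alpha(\nu+\varepsilon h)=F_{Z_{\varepsilon_0}}(x_\varepsilon)=J(\varepsilon).$$
By analyticity, the outer terms agree on $(0,\varepsilon_0]$. So $\varphi_\alpha$ is unbounded near $\nu$, and $\alpha$ does not divide $P_\alpha$. $\square$

### 2.3. Algebraic independence

**Lemma 8.** *Let $\mathfrak g$ be simple and $\mu\in\mathfrak t_{\rm reg}$. The subalgebra of $\mathcal S(\mathfrak g)$ generated by $\mathfrak t$, the invariant $C(x)=(x,x)$, and the coefficients of the admissible series at $\mu$ has transcendence degree at least $\boldsymbol b(\mathfrak g)$.*

*Proof.* Unless $\alpha$ is a short root of $\mathsf G_2$, all $\alpha$-strings have at most three members. In that case $e_\alpha\in X$ and $\varphi_\alpha$ is defined. Let $F$ run through $C$ and the invariant extensions at $\mu$ of these $\varphi_\alpha$, and write $\varphi=F|_{\mathfrak t}$. All the coefficients $F_k$ belong to our subalgebra.

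For $x\in\mathfrak t$ near $\mu$ and $y=\sum y_\beta e_\beta\in\mathfrak t^\perp$, we have
$$F(x+y)=\varphi(x)+\sum_{\beta>0}\frac{d_x\varphi(h_\beta)}{\beta(x)}\,y_\beta y_{-\beta}+O(y^3). \tag{2.3}$$
Indeed, $\mathfrak t$-invariance excludes all other terms of degree one or two. The coefficient is found by noting that, at $x+se_{-\beta}$, the differential of $F$ vanishes on $[e_\beta,x+se_{-\beta}]=sh_\beta-\beta(x)e_\beta$.

Choose $\lambda\in\mathfrak t$ generic. Then the line $x(t)=\mu+t\lambda$ crosses each hyperplane $\ker\alpha$ at a point $x_\alpha$ lying on no other root hyperplane, and $P_\alpha(x_\alpha)\neq0$ whenever $P_\alpha$ is defined. Substituting $x(t)$ and $ty$ in (2.3), we get
$$F_k(\lambda+y)=F_k(\lambda)+\sum_{\beta>0}r_\beta(F,k)\,y_\beta y_{-\beta}+O(y^3),\qquad \sum_kr_\beta(F,k)\,t^k=t^2\,\frac{d_{x(t)}\varphi(h_\beta)}{\beta(x(t))}.$$

We claim that the vectors $(r_\beta(F,k))_{\beta>0}$ span $\mathbb C^N$, where $N$ is the number of positive roots. Suppose that $\sum_\beta m_\beta r_\beta(F,k)=0$ for all $F$ and $k$. For each $\varphi$, this gives an identity of rational functions
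$$d_{x(t)}\varphi\,(v(t))=0,\qquad\text{where }\ v(t)=\sum_{\beta>0}\frac{m_\beta h_\beta}{\beta(x(t))}. \tag{2.4}$$
Along the line, $d\varphi_\alpha$ has a double pole at $x_\alpha$, whose leading coefficient is a non-zero multiple of $\alpha$. Also $\alpha(h_\alpha)\ne0$. If $m_\alpha\neq0$, then for $\varphi=\varphi_\alpha$ the summand $\beta=\alpha$ in (2.4) has a triple pole there, while the other summands have at most double poles. Hence $m_\alpha=0$. This proves the claim outside type $\mathsf G_2$.

In type $\mathsf G_2$, take a long root $\alpha$. The form $d_{x_\alpha}C=2(x_\alpha,\cdot)$ does not vanish on $\ker\alpha$, so it is not a multiple of $\alpha$. Therefore $d\varphi_\alpha$ and $dC$ span the plane $\mathfrak t^*$ at a generic point of the line. Now (2.4) forces $v(t)=0$. The poles of its summands are distinct, so again all $m_\beta$ vanish.

By the claim, there are linear combinations $H_\beta$ of the $F_k$ with
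$$H_\beta(\lambda+y)=H_\beta(\lambda)+y_\beta y_{-\beta}+O(y^3).$$
Their restrictions to $\lambda+\mathfrak t^\perp$ are algebraically independent, because their lowest non-constant terms are. So these restrictions have independent differentials at some point. The elements of $\mathfrak t$ are constant on $\lambda+\mathfrak t^\perp$. Hence the $H_\beta$ and a basis of $\mathfrak t$ have $N+\dim\mathfrak t=\boldsymbol b(\mathfrak g)$ independent differentials at that point. $\square$

**Proposition 9.** *For a semisimple Lie algebra $\mathfrak g$ over any field $\mathbb K$ of characteristic zero, $\mathcal U(\mathfrak g)$ contains a family of size $\boldsymbol b(\mathfrak g)$.*

*Proof.* The structure constants lie in a finitely generated subfield, and a family remains one after extension of scalars. We may therefore assume that $\mathbb K\subset\mathbb C$. Choose a regular semisimple $\mu\in\mathfrak g$ with centraliser $\mathfrak t$. Let $V\subset\mathcal S(\mathfrak g)$ be the graded subspace spanned by $\mathfrak t$, by $\mathcal S^2(\mathfrak g)^{\mathfrak g}$, and by the coefficients of those admissible series at $\mu$ that are defined over $\mathbb K$. The coefficients are $\mathfrak t$-invariant since $[\mathfrak t,\mu]=0$, and $\operatorname{symm}(\mathcal S^2(\mathfrak g)^{\mathfrak g})$ is central. By Proposition 5, the elements of $\operatorname{symm}(V)$ commute.

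The ideal $I$ is defined over $\mathbb K$. Thus admissibility is a system of linear equations over $\mathbb K$, each involving finitely many unknowns. Applying a $\mathbb K$-linear map $\mathbb C\to\mathbb K$ termwise to a complex solution gives a solution over $\mathbb K$. Hence $V_{\mathbb C}$ contains the coefficients of all complex admissible series at $\mu$. Among these series are the pull-backs of admissible series on the simple ideals of $\mathfrak g_{\mathbb C}$.

Lemma 8, applied to each simple ideal, now shows that $V$ contains $\boldsymbol b(\mathfrak g)$ algebraically independent homogeneous elements. Their symmetrisations are algebraically independent as well, since the top degree part of a relation would be a relation among the symbols. $\square$

## 3. The induction

**Theorem 1.** *Let $\mathfrak q$ be a finite-dimensional Lie algebra over a field $\mathbb K$ of characteristic zero. Then $\mathcal U(\mathfrak q)$ has a commutative subalgebra of transcendence degree $\boldsymbol b(\mathfrak q)$.*

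*Proof.* We first show that every pair $(\mathfrak q,z)$ is good. The induction is on $\dim\mathfrak q$, over all fields of characteristic zero at once.

* Suppose that $\mathfrak q/\mathbb Kz$ has no non-zero Abelian ideal. By Levi's theorem, $\mathfrak q=\mathfrak g\oplus\mathbb Kz$ with $\mathfrak g$ semisimple, possibly zero. Here $\mathcal U_z(\mathfrak q)=\mathcal U(\mathfrak g)$ and $\boldsymbol b(\mathfrak q)-1=\boldsymbol b(\mathfrak g)$, so Proposition 9 applies.

* Otherwise, let $\mathfrak h\subset\mathfrak q$ be the preimage of a minimal non-zero Abelian ideal of $\mathfrak q/\mathbb Kz$. Then $[\mathfrak h,\mathfrak h]\subset\mathbb Kz$. The centre of $\mathfrak h$ is an ideal of $\mathfrak q$ containing $z$, so it is either $\mathfrak h$ or $\mathbb Kz$. Lemma 1 in the first case, and Lemma 2 in the second, reduces the assertion to a pair of smaller dimension.

Now let $\mathfrak q$ be arbitrary and form the direct sum $\mathfrak q\oplus\mathbb Kz$. We have $\mathcal U_z(\mathfrak q\oplus\mathbb Kz)=\mathcal U(\mathfrak q)$ and $\boldsymbol b(\mathfrak q\oplus\mathbb Kz)-1=\boldsymbol b(\mathfrak q)$. Hence $\mathcal U(\mathfrak q)$ contains a family of size $\boldsymbol b(\mathfrak q)$, and this family generates the required subalgebra. $\square$

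## References

[B] A. V. Bolsinov, *Complete commutative subalgebras in polynomial Poisson algebras: a proof of the Mischenko–Fomenko conjecture*, arXiv:1206.3882.

[EFK] P. Etingof, E. Frenkel and D. Kazhdan, *Hecke operators and analytic Langlands correspondence for curves over local fields*, arXiv:2103.01509.

[FF] B. Feigin and E. Frenkel, *Affine Kac–Moody algebras at the critical level and Gelfand–Dikii algebras*, Internat. J. Modern Phys. A **7**, Suppl. 1A (1992), 197–215.

[HC] Harish-Chandra, *Differential operators on a semisimple Lie algebra*, Amer. J. Math. **79** (1957), 87–120.

[HK] R. Hotta and M. Kashiwara, *The invariant holonomic system on a semisimple Lie algebra*, Invent. Math. **75** (1984), 327–358.

[K] V. G. Kac, *Infinite dimensional Lie algebras*, 3rd ed., Cambridge University Press, 1990.

[MF] A. S. Mishchenko and A. T. Fomenko, *Euler equations on finite-dimensional Lie groups*, Math. USSR-Izv. **12** (1978), 371–389.

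[NO] M. Nazarov and G. Olshanski, *Bethe subalgebras in twisted Yangians*, Comm. Math. Phys. **178** (1996), 483–506.

[R] L. G. Rybnikov, *The argument shift method and the Gaudin model*, Funct. Anal. Appl. **40** (2006), 188–199.

[S] S. T. Sadetov, *A proof of the Mishchenko–Fomenko conjecture*, Dokl. Math. **70** (2004), 635–638.

[T] A. A. Tarasov, *On some commutative subalgebras of the universal enveloping algebra of the Lie algebra $\mathfrak{gl}(n,\mathbb C)$*, Sb. Math. **191** (2000), 1375–1382.

[VY] E. B. Vinberg and O. S. Yakimova, *Complete families of commuting functions for coisotropic Hamiltonian actions*, arXiv:math/0511498.

[Y] O. Yakimova, *Commutative subalgebras of $\mathcal U(\mathfrak q)$ of maximal transcendence degree*, arXiv:2001.11493.

[Yu] S. Yu, *Quantum integrable systems on minimal nilpotent orbits*, arXiv:2612.33481.
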